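# Short proofs of the correspondences between Fusion Calculus, synchronized hyperedge replacement and logic programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lanese and Montanari translated the Fusion Calculus into synchronized hyperedge replacement with Hoare synchronization (HSHR), and HSHR into synchronized logic programming. They proved both translations correct and complete. We give simpler proofs of all four theorems. The key lemma says that an HSHR transition is the most general way of instantiating the clauses of the productions it uses. Resolution has the same property, so the two agree up to renaming. For the Fusion Calculus, the same lemma and a two-colouring of the edges replace the original normalization of derivations and its lemmas on connectors.

## 1. Previous results and what is new

Lanese and Montanari [1] prove two correspondences:

- Fusion reductions correspond to interleaving HSHR transitions (their Theorems 1 and 2).
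- HSHR transitions correspond to big-steps of synchronized logic programming (their Theorems 4 and 5).

Their remaining Theorem 3 identifies graphs with function-free goals, which we build into the notation. The second translation appeared earlier in [2], and both are also treated in [3]. I know of no later simplification, and I compare with the proofs in [1].

Those proofs rest on three long arguments:

1. A normalization of HSHR derivations by permuting and combining rules (Lemma 5 there). Two of its cases are written out, one as a chain of eleven identities between unifiers.
2. An inductively proved formula for the substitution computed by a big-step (Lemma 6).
3. A rule induction matching that formula with the HSHR rules.

The Fusion half also needs two lemmas on the behaviour and composition of connector graphs (Lemmas 2 and 3).

**What is new.** One short induction, Lemma 1 below, together with a textbook property of resolution, replaces all three long arguments. We permute no rules and need no formula for the unifier of a big-step. A local two-colouring replaces the bookkeeping of path parities in connector graphs.

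We use the original translations, with mobility, node fusion, polyadic communication, sums and recursion. No result of [1] is assumed. The proofs also give two additions:

- The Fusion correspondence holds on a class of graphs closed under interleaving transitions, so it applies directly to whole computations.
- The two translations compose correctly. This needs an extra argument (Section 6).

Section 7 lists the conventions needed to make the statements of [1] precise.

**Credit.** That resolution computes most general results is classical [4, 5]. Reading a graph back as a term is a standard technique; see, for example, [6]. The decomposition of a synchronization into paths and cycles, and the need for odd paths, come from [1].

## 2. HSHR and logic programming

Names serve both as nodes and as logical variables. Substitutions act on the right, so $x\sigma\gamma=(x\sigma)\gamma$.

### Transitions

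A *graph* $\Gamma\vdash G$ consists of a finite multiset $G=e_1|\cdots|e_r$ of edges $L(x_1,\dots,x_k)$ and a finite set of nodes $\Gamma\supseteq\operatorname{var}(G)$. Argument positions of edges are *tentacles*. We identify $G$ with the function-free goal $e_1,\dots,e_r$.

A *transition* $t$ has the form
$$\Gamma\vdash G\xrightarrow{\Lambda,\pi}\Phi\vdash G'.$$
For each $x\in\Gamma$, the pair $\Lambda(x)=(a_x,\vec y_x)$ gives an action and a tuple of exposed names whose length is the action's arity. The trivial action $\epsilon$ has arity $0$. The substitution $\pi:\Gamma\to\Gamma$ is idempotent.

The set $\Phi$ consists of $\Gamma\pi$, the exposed names and $\operatorname{var}(G')$, so we usually omit it. Its elements are representatives for $\pi$ or lie outside $\Gamma$. Thus **$\pi$ fixes $\Phi$ pointwise**.

A *production* is a transition with source $x_1,\dots,x_k\vdash L(x_1,\dots,x_k)$, where the $x_i$ are distinct. Fix a set of productions, closed under injective renaming. Transitions are derived from them by four rules.

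- **(idle)** $\Gamma\vdash G$ has a transition to itself, with all actions $\epsilon$ and $\pi=\mathrm{id}$.
- **(par)** Two transitions with no name in common may be combined by taking the union of each component.
- **(new)** An isolated node $x$ may be added with any label $(a,\vec y)$, where $x,\vec y$ are distinct names not occurring in the premise.
- **(merge)** Given $t$, let $\sigma:\Gamma\to\Gamma$ be idempotent, with $a_x=a_{x'}$ whenever $x\sigma=x'\sigma$. Let $\mu$ be an idempotent most general unifier (mgu) of
$$\{\vec y_x\sigma=\vec y_{x'}\sigma : x\sigma=x'\sigma\}\ \cup\ \{x\sigma=x'\sigma : x\pi=x'\pi\},\tag{1}$$
with representatives in $\Gamma\sigma$ where possible. The conclusion has source $\Gamma\sigma\vdash G\sigma$, target $G'\sigma\mu$, label $(a_x,\vec y_x\sigma\mu)$ at $x\sigma$, and fusion $\mu|_{\Gamma\sigma}$.

### The translation

Regard actions as function symbols, with the convention that $\epsilon(z)$ means $z$. Define a map $\theta_t$ from $\Gamma$ to terms by
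$$x\theta_t=a_x(x\pi,\vec y_x).$$
The variables in the values of $\theta_t$ and in $G'$ together form exactly $\Phi$.

The *clause* of a production $p$ from $L(\vec x)$ to $G'$ is $L(\vec x)\theta_p\leftarrow G'$. The *idle clause* for $L$ is $L(\vec x)\leftarrow L(\vec x)$. Such a clause is *synchronized* if every head argument that is a variable also occurs in the body. The other requirements for synchronized clauses in [1] hold automatically.

A *big-step* $G\stackrel{\theta}{\Rightarrow}T$ is an SLD derivation between function-free goals that resolves only atoms of $G$, each at most once. It uses fresh variants of the clauses. Here $\theta$ is the accumulated unifier restricted to $\operatorname{var}(G)$.

A *plan* for $G$ assigns to each edge either a production for its label or the mark "idle". It therefore assigns a clause to each edge and an action to each tentacle. Every HSHR derivation has a plan, read off its axioms. Every big-step has one too, with unresolved atoms counted as idle. A plan is *compatible* if tentacles at the same node carry the same action.

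Call an injective renaming $\rho$ of $\Phi$ *admissible* if $z\rho\in\operatorname{var}(G)$ occurs only when $z\rho=z$ and $a_z=\epsilon$. Thus $\rho$ gives fresh names, except that nodes with trivial action may keep theirs.

**Theorem A** ([1, Theorems 4 and 5]).

(a) *Let $t$ be a derivable transition from $\Gamma\vdash G$ to $G'$, and let $\rho$ be admissible. There is a big-step $G\stackrel{\theta}{\Rightarrow}T$ with the same plan such that*
$$\theta=(\theta_t\rho)|_{\operatorname{var}(G)},\qquad T=G'\rho.\tag{2}$$
*Idle clauses are unnecessary if $\theta_t\rho$ fixes the nodes of $G$ that meet only idle edges.*

(b) *Suppose the clauses are synchronized. For every graph $\Gamma\vdash G$ and big-step $G\stackrel{\theta}{\Rightarrow}T$, there are a derivable transition $t$ from $\Gamma\vdash G$ with the same plan and an injective renaming $\rho$ satisfying (2).*

## 3. Proof of Theorem A

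Fix a plan for $G=e_1|\cdots|e_r$. A *solution* is a pair $(\alpha,K)$, where $\alpha$ maps $\operatorname{var}(G)$ to terms and $K=(K_1,\dots,K_r)$ is a list of goals, such that

> for each $i$, the clause $e_i\alpha\leftarrow K_i$ is an instance of the clause assigned to $e_i$.

We index resulting atoms by their parent edge and their position in its clause, so solutions are finite tuples of expressions. Every instance $(\alpha,K)\gamma=(\alpha\gamma,K\gamma)$ of a solution is a solution. A solution is *most general* if every solution is an instance of it. Two most general solutions are instances of each other, so they differ by an injective renaming.

**Lemma 1.** *The plan of a derivation of $t$ is compatible, and $(\theta_t|_{\operatorname{var}(G)},G')$ is a most general solution of it.*

*Proof.* Every tentacle at $x$ carries the action $a_x$: this holds for the axioms and is preserved by each rule. So the plan is compatible. It also follows that every solution satisfies, for $x\in\operatorname{var}(G)$,
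$$x\alpha\text{ has outermost symbol }a_x\text{ whenever }a_x\ne\epsilon.\tag{3}$$

Call a solution extended to all of $\Gamma$, subject to (3), a *$t$-solution*. Every solution has such an extension. It therefore suffices to prove, by induction on the derivation, that

> the $t$-solutions are exactly the instances of $(\theta_t,G')$.

For a production and for (idle), this is the definition of the clauses. For (par), solutions are pairs of solutions, and the two instantiating substitutions combine because they act on disjoint variables. Rule (new) adds the component $a(x,\vec y)$, whose variables are distinct and occur nowhere else. Its instances are exactly the terms that (3) allows at $x$.

For (merge), let $t$ be the premise and $s$ the conclusion, and put $\kappa=\sigma\mu$. By definition, $(\alpha,K)$ is an $s$-solution if and only if $(\sigma\alpha,K)$ is a $t$-solution. The second part of (1) gives $x\pi\kappa=x\kappa$. Hence $x\sigma\theta_s=a_x(x\kappa,\vec y_x\kappa)=x\theta_t\kappa$ for $x\in\Gamma$, that is,
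$$(\sigma\theta_s,\,G'\kappa)=(\theta_t,G')\kappa.\tag{4}$$
So $(\theta_s,G'\kappa)$ and all its instances are $s$-solutions.

Conversely, let $(\alpha,K)$ be an $s$-solution. By induction, $(\sigma\alpha,K)=(\theta_t,G')\gamma$ for some $\gamma$. Since $\pi$ fixes $\Phi$, we may replace $\gamma$ by $\pi\gamma$ and so assume $\pi\gamma=\gamma$.

If $x\sigma=x'\sigma$, then $x\theta_t\gamma=x'\theta_t\gamma$ and $a_x=a_{x'}$. Comparing arguments gives
$$x\gamma=x'\gamma,\qquad \vec y_x\gamma=\vec y_{x'}\gamma.$$
The first equality, with $x'=x\sigma$, gives $\sigma\gamma=\gamma$. The second equality and $\pi\gamma=\gamma$ then say that $\gamma$ unifies (1). Thus $\mu\gamma=\gamma$, and so $\kappa\gamma=\gamma$. By (4),
$$(\sigma\alpha,K)=(\theta_t,G')\kappa\gamma=(\sigma\theta_s,G'\kappa)\gamma.$$
Restricting to $\Gamma\sigma$ gives $(\alpha,K)=(\theta_s,G'\kappa)\gamma$. ∎

**Lemma 2.** *Every compatible plan for $\Gamma\vdash G$ is the plan of a derivation.*

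*Proof.* If $G$ is empty, use (idle). Otherwise take disjoint copies of the assigned productions, using (idle) on a single edge with distinct nodes for each idle edge. For every $x\in\operatorname{var}(G)$, use the name $x$ for one of the tentacles at $x$. Choose all other names outside $\Gamma$.

Combine the copies by (par). Apply (merge) once, sending each tentacle to its node in $G$; compatibility is exactly the side condition. Add the isolated nodes by (new), with action $\epsilon$. ∎

We call the result the *direct transition* of the plan.

**Lemma 3** (classical). *Given a plan, resolve its non-idle atoms, and any chosen idle ones, with their clauses in any order. This succeeds if and only if the plan has a solution. The outcome, meaning the accumulated unifier on $\operatorname{var}(G)$ and the final goal, is then a most general solution.*

*Proof.* Let $H_i\leftarrow B_i$, for $i\in I$, be the fresh variants used, and put $B_i=e_i$ for $i\notin I$. The variants share no variables with each other or with $G$. So the solutions are exactly the pairs $(\gamma|_{\operatorname{var}(G)},(B_1,\dots,B_r)\gamma)$ with $\gamma$ a unifier of $\{e_i=H_i:i\in I\}$.

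Resolution solves these equations one at a time. If $\eta$ is the accumulated mgu of those already treated, their unifiers are the substitutions $\eta\gamma$. Such a substitution solves the next equation exactly when $\gamma$ unifies $e_i\eta$ with $H_i\eta=H_i$. By induction, resolution succeeds exactly when the system is unifiable. It then accumulates an mgu $\eta$ and ends in $(B_1,\dots,B_r)\eta$. ∎

**Proof of Theorem A(b).** By Lemma 3, $(\theta,T)$ is a most general solution of the big-step's plan. Consider a tentacle at $x$. If its action is $a\neq\epsilon$, then $x\theta$ has outermost symbol $a$. If its action is $\epsilon$, then $x\theta$ occurs in $T$, because the clause is synchronized, and so $x\theta$ is a variable.

Thus $x\theta$ determines the action, and the plan is compatible. Lemma 2 gives a transition $t$, which by Lemma 1 yields another most general solution. The two differ by an injective renaming, which is (2). ∎

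**Proof of Theorem A(a).** By Lemmas 1 and 3, resolution along the plan succeeds and satisfies (2) for some injective renaming $\rho_0$. It is a big-step because $G'\rho_0$ is function-free.

It remains to obtain the prescribed names. Let $F=\{z\in\operatorname{var}(G):z\theta_t\rho=z\}$. By admissibility, $\theta_t$ and $\rho$ fix $F$ pointwise, and $\rho$ sends $\Phi\setminus F$ outside $\operatorname{var}(G)$. Resolve all atoms or, under the last hypothesis of (a), only the non-idle ones. Either way, each variable of $\operatorname{var}(G)\setminus F$ occurs in a resolved atom.

Order the variables with $F$ first, the clause variables next, and $\operatorname{var}(G)\setminus F$ last. In the usual unification algorithm, always bind the later of two equated variables to the earlier. The accumulated unifier $\eta$ is idempotent and never maps a variable to a later variable.

- For $z\in F$, the variable $z'=z\rho_0=z\eta$ lies in $F$. Then $z'\rho_0=z'\eta=z'=z\rho_0$, so $z'=z$.
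- For $x\in\operatorname{var}(G)\setminus F$, we have $x\eta=q\eta$ for a head argument $q$, which is compound or is a variable earlier than $x$. So $x\eta\ne x$, and by idempotence $x$ does not occur in the outcome.

Thus $\rho_0$, like $\rho$, fixes $F$ and sends $\Phi\setminus F$ outside $\operatorname{var}(G)$. Some permutation of variables fixing $\operatorname{var}(G)$ therefore carries $\rho_0$ to $\rho$. Apply it to the whole derivation. ∎

## 4. The Fusion Calculus and its translation

### The calculus

Agents are given by
$$P::=0\ \mid\ \textstyle\sum_j\alpha_j.P_j\ \mid\ P|P\ \mid\ (x)P\ \mid\ \operatorname{rec}X.P\ \mid\ X,$$
with guarded recursion. A prefix is an input $u\vec x$, an output $\bar u\vec x$, or a fusion, written as finitely many equations $\vec x=\vec y$. In a communication prefix, $u$ is the *subject* and $\vec x$ are the *objects*.

Sums are unordered. Structural congruence $\equiv$ is generated by α-conversion, the commutative monoid laws for $|$ and $0$, and
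$$(x)0\equiv0,\qquad (x)(y)P\equiv(y)(x)P,\qquad \operatorname{rec}X.P\equiv P\{\operatorname{rec}X.P/X\},$$
$$P|(x)Q\equiv(x)(P|Q)\quad\text{if }x\notin\operatorname{fn}(P).$$

Reduction of closed agents is the closure under $\equiv$ of
$$(\vec z)\big(R\,|\,(u\vec x.P+\cdots)\,|\,(\bar u\vec y.Q+\cdots)\big)\to(\vec z)(R|P|Q)\sigma,$$
$$(\vec z)\big(R\,|\,((\vec x=\vec y).P+\cdots)\big)\to(\vec z)(R|P)\sigma.$$
Here $|\vec x|=|\vec y|$, and $\sigma$ sends each class of the equivalence generated by $\vec x=\vec y$ to one of its members.

A *standard form* is an agent $N=(\vec z)(S_1|\cdots|S_r)$ in which the $S_i$ are sums and every name of $\vec z$ is used. A *redex* of $N$ is a choice of summands to which one of the two rules applies.

### The translation

Write each sum as $\hat S(\vec u)$. The *pattern* $\hat S$ has a distinct parameter for each free occurrence of a name.

The graph $[\![N]\!]$ has a fresh node, called a *port*, for each such occurrence. Its edges are:

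- a *process edge* $L_{\hat S}(\vec w)$ for each component, attached to that component's ports;
- an edge $m_{k+1}(u,w_1,\dots,w_k)$ for each name $u$ that occurs, where $w_1,\dots,w_k$ are its ports;
- an edge $n(z)$ for each $z\in\vec z$.

The $m$-edges and $n$-edges are *connectors*.

Each summand $\alpha_j.P_j$ of a pattern $\hat S$ gives a *process production* for $L_{\hat S}$. An input $u\vec x$ exposes $(in_k,\vec x)$ on $u$, and an output exposes $(out_k,\vec x)$, where $k=|\vec x|$. All other actions are $\epsilon$. Let $N_j$ be a standard form of $P_j$, and let $\xi$ rename its free names to fresh ones. The right-hand side consists of:

- $[\![N_j\xi]\!]$, on fresh nodes;
- $m_2(x\xi,x)$ for each $x\in\operatorname{fn}(P_j)$;
- $m_2(x_i,y_i)$ for each $i$, if $\alpha_j$ is the fusion $\vec x=\vec y$;
- $n(x)$ for each remaining parameter $x$ that is not an object of $\alpha_j$.

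An *auxiliary production* for an $m$-edge exposes $(in_k,\vec p)$ on one tentacle, $(out_k,\vec q)$ on another, and $\epsilon$ on the rest. The $2k$ exposed names are fresh and distinct. It keeps the edge and adds $m_2(p_i,q_i)$ for $1\le i\le k$. There is one for each $k$ and each ordered pair of distinct tentacles.

The $n$-edges have no productions. All productions have $\pi=\mathrm{id}$.

A plan is *interleaving* if its process productions are exactly two communications or exactly one fusion. It may use any number of auxiliary productions.

An *amoeboid* is a connected graph of connectors in which each node meets one edge (an *external* node) or two, and each path between distinct external nodes has an odd number of edges. Following [1], write $\approx$ for equality up to:

- isolated nodes and injective renaming;
- exchange of amoeboids with the same external nodes;
- disconnected rings of $m_2$-edges.

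A ring is an amoeboid without external nodes, so $\approx$ discards every such amoeboid.

### Networks

A *network* is a graph of process edges and connectors that has a colouring with the following property:

> Every edge is black or white, and process edges are white. Each non-isolated node has exactly two tentacles, one from a black edge and one from a white edge.

Its *ports* are the nodes of its process edges. Let $\sim$ be the equivalence on nodes generated by lying on a common connector. Use the classes $[w]$ as names. The *readback* $\operatorname{rd}(G)$ is the parallel composition of the sums $\hat S([w_1],\dots,[w_k])$, one for each process edge $L_{\hat S}(\vec w)$, with all its free names restricted. It is a closed standard form.

**Theorem B.**

(a) *For a closed standard form $N$, the graph $[\![N]\!]$ is a network with readback $N$, up to α-conversion. Every network $G$ satisfies $G\approx[\![\operatorname{rd}(G)]\!]$.*

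(b) *If a network $G$ has a transition to $G'$ with an interleaving plan, then $G'$ is a network and $\operatorname{rd}(G)\to\operatorname{rd}(G')$.*

(c) *If $G$ is a network and $\operatorname{rd}(G)\to P'$, then $G$ has a transition, with an interleaving plan and $\pi=\mathrm{id}$, to a network $G'$ with $\operatorname{rd}(G')\equiv P'$.*

Take $G$ to be any translation of a closed process. Then (a) and (c) give Theorem 1 of [1], and (a) and (b) give Theorem 2.

## 5. Proof of Theorem B

We first record a routine fact about the calculus.

**Lemma 4.** *Every agent without free agent variables is congruent to a standard form. Up to $\equiv$, the reducts of a closed standard form are exactly the results of contracting its redexes.*

*Proof.* Define $h(P)\equiv P$ recursively. Leave $0$, sums and agent variables unchanged. For composition and restriction, apply $h$ to the parts, pull restrictions to the front, and drop unused restrictions and redundant zeros. Put $h(\operatorname{rec}X.P)=h(P)\{\operatorname{rec}X.P/X\}$. By guardedness, $h(P)$ is a restricted composition of sums and free agent variables. This proves the first claim.

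If $P\equiv Q$, then $h(P)$ and $h(Q)$ differ only by α-conversion, reordering, and replacement of continuations by congruent ones. Indeed, this relation between $P$ and $Q$ is an equivalence preserved by each constructor. It includes α-conversion and the monoid and scope laws. It includes unfolding because $h(P\{R/X\})=h(P)\{R/X\}$ when $X$ is guarded in $P$.

Forms related in this way have corresponding redexes with congruent results. Any reduction of $N$ comes from an instance $P\to P'$ of one of the two rules, with $P\equiv N$. That redex is present in $h(P)$, and hence in $h(N)=N$. ∎

**Part (a).** In $[\![N]\!]$, colour the $m$-edges black and all other edges white. The classes of $\sim$ correspond to the restricted names, so the readback is $N$.

In any network, the process edges have pairwise distinct ports. A path of connectors between two ports alternates colours and begins and ends with a black edge, so its length is odd. Each connected component of the connectors is therefore an amoeboid whose external nodes are its ports $w_1,\dots,w_k$. Discard it if $k=0$, and otherwise exchange it for $m_{k+1}(z,\vec w)\,|\,n(z)$ with $z$ fresh. The result is $[\![\operatorname{rd}(G)]\!]$.

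**Parts (b) and (c).** We match compatible plans with redexes, and then compute their effect.

*Step 1: a compatible interleaving plan selects a redex of $\operatorname{rd}(G)$, and every redex is selected by such a plan.*

In a compatible plan, call a node *active* if its action is not $\epsilon$. An active node links two edges. A rewritten $m$-edge has two active nodes, a communicating process edge has one, and other edges have none. The active links therefore form cycles of $m$-edges and, if the plan has two communications, one path between the two process edges.

This path has an odd number of $m$-edges, as in (a). Each has $in_k$ on one side and $out_k$ on the other. So the two prefixes are $u\vec x$ and $\bar v\vec y$, with $u\sim v$ and $|\vec x|=|\vec y|$. They form a redex of the readback. A fusion prefix is always a redex.

Conversely, take a communication redex with subject ports $u\sim v$, and choose a shortest path of $m$-edges between them. Assign the two process productions, and assign auxiliary productions so that $in_k$ and $out_k$ alternate along the path. The path is odd, so the actions match at both ends. Leave all other edges idle. Each node on the path has only its two tentacles, so the plan is compatible. For a fusion redex, assign its production and leave the rest idle.

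*Step 2: the direct transition of such a plan has $\pi=\mathrm{id}$, and its target is a network whose readback is the result of contracting the redex.*

The one application of (merge) in Lemma 2 attaches the right-hand sides to the nodes of $G$ and identifies the two tuples exposed on each active node. No name occurs twice among the exposed tuples, because ports are distinct and auxiliary names are fresh. At each active node, at least one of the two tuples is fresh. So no two old nodes are identified, and $\pi=\mathrm{id}$.

The target $G'$ is therefore obtained as follows.

1. Keep all old connectors and idle process edges.
2. Replace each rewritten process edge by its right-hand side.
3. For each active path or cycle with actions of arity $k$, add $k$ copies of its chain of connectors, made of $m_2$-edges. The $i$th copy of the path joins the object ports $x_i$ and $y_i$. All other nodes of the copies are fresh.

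Keep the old colours, and colour each $[\![N_j\xi]\!]$ as in (a). Colour the other edges from item 2 white. Give each edge from item 3 the colour opposite to that of its original, so that copied paths have white ends.

Each port of a rewritten edge loses one white tentacle and gains one. It gains it from item 3 if it is an object of the executed prefix, and from item 2 otherwise. Each new node has one tentacle of each colour. Hence $G'$ is a network.

Now consider the classes of $\sim$ in $G'$. The only new connections between old classes join $x_i$ to $y_i$. They come from the copied paths for a communication, and from the edges $m_2(x_i,y_i)$ for a fusion. The new ports of a free name $x$ of a continuation join the class of $x$. Each top-level restricted name of a continuation forms a new class. The copied cycles meet no port.

Thus the readback changes by replacing the selected sums with their continuations, extruding their restrictions, and identifying $[x_i]$ with $[y_i]$. Up to $\equiv$, this is the contraction of the redex.

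Part (c) now follows from Lemma 4 and the two steps. For (b), Lemma 1 shows that the plan of the given transition is compatible. It also shows that the target agrees with that of the direct transition, up to injective renaming and isolated nodes. Neither difference affects being a network or the readback, so the two steps apply. ∎

## 6. Composing the translations

Theorem A(b) does not apply directly to the Fusion productions, because their clauses need not be synchronized. For example, $\bar u x.0$ gives
$$L(out_1(u,x),\,x)\leftarrow n(u),$$
whose body omits $x$. The composite translation is nevertheless exact. Define big-steps for these clauses as in Section 2.

**Corollary.** *Big-steps with interleaving plans take a network $G$ to networks. Their readbacks are, up to $\equiv$, exactly the reducts of $\operatorname{rd}(G)$.*

*Proof.* The proof of Theorem A used synchronization only to show that $x\theta$ is a variable when a tentacle at $x$ carries $\epsilon$. That argument still applies unless the tentacle is an object of an executed communication.

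In that case $x\theta$ is an argument of the term $u\theta$, where $u$ is the subject. The black edge at $u$ is a connector. Its clause, auxiliary or idle, has no nested function symbols, and all its head variables occur in its body. The final goal is function-free, so these variables are instantiated by variables. Hence every argument of $u\theta$, including $x\theta$, is a variable. Now apply Theorems A and B. ∎

## 7. Conventions in the original statements

1. **Freshness in (new).** The prose of [1] speaks of an isolated node and fresh names. The printed side condition does not exclude $x\in\Phi$ or repetitions in $\vec y$, but correctness requires both exclusions. From the production $A(x)\to B(x,z)$, adding $z$ and merging it with $x$ would give $B(x,x)$, which resolution cannot produce. Exposing $(w,w)$ would similarly force an identification that resolution does not make.

2. **Isolated nodes and idle clauses.** A goal does not record isolated nodes, so (2) is an equality on $\operatorname{var}(G)$. Idle clauses are also used in the proof of Theorem 4 in [1]. Theorem A(a) says when they can be omitted.

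3. **Synchronized clauses.** Big-steps are defined in [1] only for synchronized programs, and Theorem A(b) needs this hypothesis. With $A(x)\leftarrow\square$ and $B(a(x))\leftarrow\square$, the goal $A(x),B(x)$ resolves to the empty goal although the actions disagree.

4. **Fusion prefixes.** As in the proof of Theorem 1 in [1], a fusion prefix acts through its $m_2$-edges, and its production has $\pi=\mathrm{id}$.

5. **Standard forms.** Congruent agents can have different patterns. So the source may be the translation of any standard form of the process, and the target is compared with the translation of some standard form of the reduct. An unused restriction would add only a disconnected, permanently idle edge $n(z)$, which can be carried along unchanged on both sides.
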